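\documentclass[english]{lmcs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\semB}[1]{[\![#1]\!]_B}
\newcommand{\semS}[1]{[\![#1]\!]_S}
\newcommand{\ltlq}{\mathrm{LTL}^{\leq}}
\newcommand{\ltln}{\mathrm{LTL}^{\leq}_{\neg}}
\newcommand{\UN}{U^{\leq N}}
\newcommand{\TL}{\mathrm{TL}^{\leq}}
\newcommand{\PL}{\mathrm{TL}^{+}}
\newcommand{\FOp}{\mathrm{FO}^{+}}
\newcommand{\thr}{\mathrm{thr}}
\newcommand{\lowf}{\mathrm{low}}
\newcommand{\upf}{\mathrm{up}}
\newcommand{\cut}{{\diamond}}
\newcommand{\dol}{\text{\textup{\$}}}

\begin{document}
\title{Temporal logic for aperiodic cost functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
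\keywords{LTL, cost functions, stabilization semigroup, aperiodicity, positive logic, undecidability}
\subjclass{F.1.1,F.4.3}

\begin{abstract}
Regular cost functions extend regular languages with the ability to count, up to a distortion that preserves boundedness. Kuperberg introduced a negation-free temporal logic $\ltlq$ for them, and stated that over finite words it defines exactly the aperiodic cost functions.

In this paper, we correct and extend this characterization. We add negation to $\ltlq$, subject to a decidable coherence condition, and prove that the resulting logic defines exactly the aperiodic cost functions, over finite and over infinite words. Coherence, boundedness and domination are all PSPACE-complete. We then show that $\ltlq$ itself is strictly weaker, that no finite set of monotone regular connectives closes the gap, and that definability in $\ltlq$ is undecidable.
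\end{abstract}
\maketitle

\section{Introduction}

By the theorems of Sch\"utzenberger, McNaughton--Papert and Kamp, a regular language is definable in Linear Temporal Logic (LTL) if and only if its syntactic semigroup is aperiodic. This makes definability decidable, and it remains true over infinite words; see \cite{DG08} for a survey.

Regular cost functions \cite{Col09,Col13} are a quantitative counterpart of regular languages. They map words to $\N\cup\{\infty\}$, two functions being identified when they are bounded on the same sets. They are recognized by $B$-automata, by cost monadic logic, and by stabilization semigroups. It is natural to ask which temporal logic corresponds to the aperiodic ones.

Kuperberg \cite{Kup14} proposed the logic $\ltlq$. It has no negation, and its operator $\varphi\UN\psi$ is an Until that tolerates $N$ failures of $\varphi$. The main theorem of \cite{Kup14} states that, over finite words, $\ltlq$ defines exactly the aperiodic cost functions, so that $\ltlq$-definability is decidable. We show that only one inclusion holds, and we give a larger logic for which the equivalence is true.

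\subsection*{Related works and motivating examples}

Besides this characterization, \cite{Kup14} shows that boundedness of $\ltlq$-formulae is PSPACE-complete, and leaves infinite words as further work. Kuperberg and Vanden Boom \cite{KV12} later proved that cost LTL and cost first-order logic have the same power over infinite words.

The work closest to our negative results is Kuperberg's study of $\FOp$, the negation-free first-order logic on words whose letters are sets of predicates \cite{Kup23}. He gives a monotone star-free language outside $\FOp$, proves that $\FOp$-definability is undecidable, and remarks that ordered letters can stand for factors of the input of a cost function. We make this remark into an exact transfer theorem. To our recollection, he has also circulated an erratum on the proof in \cite{Kup14}. We have not been able to consult it, and we claim no priority for the observation that this proof has a gap.

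Here is the phenomenon. Cut a word into blocks, record for each block the set of letters that occur at most $N$ times in it, and ask whether this sequence of sets belongs to a monotone star-free language $L$. The least suitable $N$ is an aperiodic cost function. However, a formula for $L$ may need negation, so a formula for this cost function may need to say that some count is \emph{large}.

Negation cannot simply be added with an exact threshold. The formula $\zeta=\neg(\bot\UN\Omega)\wedge X(\bot\UN\Omega)$, where $\Omega$ marks the end of the word, holds at distance $N+1$ from the end. Replacing $\Omega$ by $\zeta$ in it gives distance $2N+2$, and so detects parity. We will avoid this by asking that a formula be insensitive to the place where counts switch from small to large.

\subsection*{Contributions}

We call such formulae \emph{coherent} (Definition~\ref{def:coh}). All $\ltlq$-formulae are coherent and keep their usual value. The first two results hold both over finite words and over infinite words.

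\begin{thm}\label{thm:main}
A cost function is aperiodic if and only if it is defined by a coherent formula. This property is decidable for regular cost functions, and a formula can be computed when it exists.
\end{thm}

\begin{thm}\label{thm:pspace}
Deciding whether a formula is coherent is PSPACE-complete. So are boundedness and domination for coherent formulae.
\end{thm}

The next two results concern finite words. They show that the statement of \cite{Kup14} cannot be repaired by adding finitely many monotone regular operators, and that no effective algebraic condition describes $\ltlq$.

\begin{thm}\label{thm:nobasis}
For every $m\geq 1$, some distance automaton computes an aperiodic cost function that is not definable in the extension of $\ltlq$ by all the connectives given by $B$-automata with at most $m$ states. In particular, $\ltlq$ does not define all aperiodic cost functions.
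\end{thm}

\begin{thm}\label{thm:undec}
It is undecidable whether a regular cost function is $\ltlq$-definable, even if it is aperiodic and given both by a distance automaton and by a coherent formula.
\end{thm}

None of our proofs uses Section~8 of \cite{Kup14}, where the characterization is stated.

\subsection*{Organisation of the paper}

Sections~\ref{sec:cost} and~\ref{sec:stab} collect the background. Section~\ref{sec:logic} defines coherent formulae. Theorem~\ref{thm:pspace} is proved in Section~\ref{sec:pspace}, Theorem~\ref{thm:main} in Section~\ref{sec:expr}, and Theorems~\ref{thm:nobasis} and~\ref{thm:undec} in Section~\ref{sec:pos}.

\subsection*{Notations}

Alphabets are finite. We write $\A^*$, $\A^+$ and $\A^\omega$ for the finite, non-empty finite, and infinite words over $\A$. The exponent $\omega$ always denotes infinite repetition. The number of occurrences of $a$ in $u$ is $|u|_a$. The letters $\alpha,\beta$ denote \emph{correction functions}, that is, non-decreasing maps $\N\to\N$ extended by $\alpha(\infty)=\infty$. We set $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

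\section{Regular cost functions}\label{sec:cost}

\subsection{Cost functions and $B$-automata}

For maps $f,g$ from a set to $\N\cup\{\infty\}$, we write $f\preccurlyeq g$ ($g$ \emph{dominates} $f$) if $f\leq\alpha\circ g$ for some $\alpha$. Equivalently, $f$ is bounded on every set on which $g$ is bounded. A \emph{cost function} is a class of the associated equivalence $\approx$. We denote it by any of its members.

A \emph{$B$-automaton} is a nondeterministic automaton with a set $Q$ of states and a set $\Gamma$ of counters. Each transition increments, resets or leaves unchanged each counter. The \emph{cost} of a path is the supremum of the counter values along it, all counters starting at $0$. A factor of a path costs no more than the path, and a concatenation costs at most the sum of the costs. The automaton maps a word to the least cost of an accepting run, with B\"uchi acceptance for infinite words. The cost functions obtained in this way are called \emph{regular}. A \emph{distance automaton} has one counter and no reset.

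Over finite words, regularity is effectively equivalent to definability in \emph{cost monadic logic} \cite{Col09,Col13}. This is monadic second-order logic with predicates $|Y|\leq N$ occurring positively, the value of a sentence being the least $N$ that satisfies it. This logic can say that a path has cost at most $N$: every set of increments of a counter that are not separated by a reset has size at most $N$.

\subsection{Infinite words}

We represent ultimately periodic words by finite words, as is done for languages in \cite{CNP93}. For $f$ defined on $\A^\omega$ and a new letter $\dol$, let $f_\dol(u\dol v)=f(uv^\omega)$ for $u\in\A^*$ and $v\in\A^+$, and let $f_\dol=\infty$ on all other finite words. Clearly $f\approx g$ implies $f_\dol\approx g_\dol$.

\begin{lem}\label{lem:lasso}
If $f$ is regular, then $f_\dol$ is effectively regular.
\end{lem}
\begin{proof}
Fix a $B$-automaton for $f$, and call \emph{piece} a path reading $u$ or one copy of $v$. A \emph{lasso} consists of a path on $uv^i$ from an initial state to some state $q$, with $i\leq|Q|$, and a cycle at $q$ on $v^j$, with $1\leq j\leq(|\Gamma|+1)|Q|$. The cycle must visit a final state and reset every counter that it increments. Let $g(u\dol v)$ be the least $n$ such that some lasso has all its pieces of cost at most $n$. There are boundedly many pieces, so $g$ is definable in cost monadic logic. Unfolding a lasso gives a run of cost at most $(1+i+2j)n$, hence $f_\dol\preccurlyeq g$.

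Conversely, cut an accepting run of finite cost $n$ on $uv^\omega$ into pieces. The pieces used infinitely often are the edges of a strongly connected graph on a subset of $Q$. One of them visits a final state, and every counter incremented by one of them is reset by one of them. Choose at most $|\Gamma|+1$ pieces witnessing this, join them into a cycle by shortest paths of the graph, and reach the cycle by a shortest sequence of pieces of the run. This is a lasso, so $g\leq f_\dol$.
\end{proof}

\section{Stabilization semigroups}\label{sec:stab}

\subsection{Computations}

A \emph{stabilization semigroup} is a finite ordered semigroup $S$ with a monotone map $e\mapsto e^\sharp$ on its idempotents, such that $(e^\sharp)^\sharp=e^\sharp\leq e$, and $(xy)^\sharp=x(yx)^\sharp y$ whenever $xy$ and $yx$ are idempotent. It follows that $ee^\sharp=e^\sharp e=e^\sharp$. We write $S^1$ for $S$ with a \emph{new} identity $1$. We call $S$ \emph{aperiodic} if $x^{|S|}=x^{|S|+1}$ for all $x\in S$.

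An \emph{$n$-computation} over $w\in S^+$ is an ordered $S$-labelled tree, with one leaf for each letter of $w$, in which every node is of one of the following kinds.
\begin{description}
\item[Leaf] Its label is the corresponding letter.
\item[Binary] It has two children, and its label is the product of theirs.
\item[Idempotent] It has $k$ children labelled by the same idempotent $e$, with $2\leq k\leq n$, and its label is $e$.
\item[Stabilization] It has $k\geq2$ children labelled by the same idempotent $e$, with $k>n$, and its label is $e^\sharp$.
\end{description}
Its \emph{value} is the label of the root. In an \emph{$n$-under-computation}, each label is only required to be at most the prescribed one. In an \emph{$n$-over-computation}, it is at least the prescribed one. By convention, the empty word has a computation of value $1$.

Since $e^\sharp\leq e$, a node whose children are all labelled by an idempotent $e$ may always be labelled $e^\sharp$ in an under-computation, and $e$ in an over-computation. Hence one may increase $n$ and lower the value of an under-computation, and one may decrease $n$ and raise the value of an over-computation. Both notions allow \emph{substitution}: if $w_i$ has an under-computation of value $x_i$, these trees can be grafted on the leaves of an under-computation over $x_1\dots x_k$, giving one over $w_1\dots w_k$ with the same value. Heights add up, and the same holds for over-computations.

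\begin{fact}[{\cite{Col13}}]\label{fact:exist}
For all $n$, every $w\in S^+$ has an $n$-computation of height at most $3|S|$.
\end{fact}

\subsection{Recognized cost functions}

Let $h:\A\to S$, extended letter by letter to a map $\A^+\to S^+$, and let $I\subseteq S$ be downward closed. The triple $(S,h,I)$ \emph{recognizes} $f$ if for every $H$ there is $\alpha$ such that, for all $u\in\A^+$ and all $n$:
\begin{itemize}
\item if $h(u)$ has an $n$-under-computation of height at most $H$ and value outside $I$, then $f(u)\leq\alpha(n)$;
\item if $h(u)$ has an $\alpha(n)$-over-computation of height at most $H$ and value in $I$, then $f(u)>n$.
\end{itemize}
By \cite{Col09,Col13}, each triple recognizes one cost function on $\A^+$, and the functions recognized are effectively the regular ones. The minimum (resp.\ maximum) of several functions is recognized by the product semigroup, with the set of tuples having all (resp.\ some) of their coordinates in the given downward closed sets.

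A \emph{$\sharp$-expression} $E$ is built from letters by concatenation and $\sharp$. It is \emph{well-formed} if it can be evaluated in $S$ through $h$, applying $\sharp$ to idempotents only. For $t\geq1$, the word $E(t)$ is obtained by replacing each $\sharp$ by the exponent $t$.

\begin{fact}[{\cite{Col13}}]\label{fact:expr}
Let $(S,h,I)$ recognize $f$ and let $(S,h,J)$ recognize $g$.
\begin{enumerate}
\item For a well-formed $E$, the sequence $f(E(t))$ is bounded if and only if the value of $E$ is outside $I$.
\item We have $f\preccurlyeq g$ if and only if no well-formed expression has its value in $I\setminus J$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{CKL10}, \cite[Section 7]{Kup14}}]\label{fact:synt}
Every regular $f$ on finite words is recognized by a computable \emph{syntactic} triple $(S,h,I)$ with the following properties. The semigroup $S$ is a quotient of a subsemigroup of every stabilization semigroup recognizing $f$. Each element of $S$ is the value of a well-formed expression. If $x\neq y$ in $S$, there is a $\sharp$-expression $D[z]$, well-formed for every value of the variable $z$ in $S$, such that exactly one of $D[x]$ and $D[y]$ has its value in $I$.
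\end{fact}

A cost function on finite words is \emph{aperiodic} if it is recognized by an aperiodic stabilization semigroup, or equivalently if it is regular and its syntactic semigroup is aperiodic. A cost function $f$ on infinite words is \emph{aperiodic} if it is regular and $f_\dol$ is aperiodic. By Lemma~\ref{lem:lasso} and Fact~\ref{fact:synt}, aperiodicity is decidable in both cases.

\section{Quantitative LTL with negation}\label{sec:logic}

\subsection{Definition}

The formulae of $\ltln$ are given by
$$\varphi:=a~|~\Omega~|~\neg\varphi~|~\varphi\wedge\varphi~|~\varphi\vee\varphi~|~X\varphi~|~\varphi U\varphi~|~\varphi\UN\varphi,$$
and $\ltlq$ is the fragment without $\neg$. The positions of a finite word $u$ are $0,\dots,|u|$. The last one carries no letter, satisfies no formula $X\varphi$, and is the only one to satisfy $\Omega$. On infinite words $\Omega$ is always false. The formula $\varphi_1U\varphi_2$ holds at $i$ if $\varphi_2$ holds at some $j\geq i$ and $\varphi_1$ holds on $[i,j)$. The formulae $\top$, $\bot$, $F\varphi=\top U\varphi$ and the negations of letters are expressible in $\ltlq$. A formula $\varphi_1\UN\varphi_2$ is called a \emph{test}.

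\subsection{Semantics}

A \emph{labelling} of a word for $\varphi$ gives a truth value to each subformula of $\varphi$ at each position. Tests receive arbitrary values, and all other operators obey their usual rules. The labelling \emph{satisfies} $\varphi$ if $\varphi$ is true at position $0$.

In a labelling, the \emph{count} of a test $\varphi_1\UN\varphi_2$ at $i$ is the number of positions of $[i,j)$ where $\varphi_1$ is false, $j\geq i$ being the first position where $\varphi_2$ is true. It is $\infty$ if there is no such $j$. The labelling is
\begin{itemize}
\item \emph{$n$-sound} if the count is at most $n$ wherever a test is true;
\item \emph{$n$-complete} if the count exceeds $n$ wherever a test is false.
\end{itemize}
These notions are modelled on under-computations and over-computations.

\begin{defi}\label{def:coh}
For a formula $\varphi$ of $\ltln$, let
\begin{align*}
\semB\varphi(u)&=\inf\{n:\text{some $n$-sound labelling of $u$ satisfies }\varphi\},\\
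\semS\varphi(u)&=\inf\{n:\text{every $n$-complete labelling of $u$ satisfies }\varphi\}.
\end{align*}
The formula is \emph{coherent} (over finite, resp.\ infinite words) if $\semB\varphi\approx\semS\varphi$. It then \emph{defines} this cost function.
\end{defi}

Exactly one labelling is both $n$-sound and $n$-complete, namely the usual evaluation with $N=n$. Hence $\semB\varphi\leq\semS\varphi$. If $\varphi$ is in $\ltlq$, an induction on subformulae shows that this labelling is pointwise above every $n$-sound one and below every $n$-complete one. So $\semB\varphi$ and $\semS\varphi$ both equal the function $\sem\varphi$ of \cite{Kup14}, which maps $u$ to the least $n$ for which the usual evaluation satisfies $\varphi$.

\begin{prop}\label{prop:reg}
For every $\varphi$, the function $\semB\varphi$ is regular.
\end{prop}
\begin{proof}
The classical tableau automaton guesses a labelling satisfying $\varphi$, with tests treated as free propositions. For each test $\varphi_1\UN\varphi_2$, add a flag and a counter. The flag is raised when the test is true. When $\varphi_2$ is true, the flag is lowered and the counter is reset. While the flag is up, each failure of $\varphi_1$ increments the counter. The acceptance condition requires each raised flag to be lowered eventually. The cost of a run is then the least $n$ for which its labelling is $n$-sound.
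\end{proof}

\section{Decision algorithm in polynomial space}\label{sec:pspace}

As in \cite{Kup14}, the algorithm rests on a bound on the nesting of stabilizations.

\begin{lem}\label{lem:pspace}
Given formulae $\varphi,\psi$ of $\ltln$, one can decide in polynomial space whether $\semS\varphi\preccurlyeq\semB\psi$.
\end{lem}
\begin{proof}
Call \emph{witness} a word together with a labelling for $\varphi$ that does not satisfy $\varphi$, and a labelling for $\psi$ that satisfies $\psi$. For a witness $z$, let $\upf(z)$ be the least count of a false test in the first labelling, and let $\lowf(z)$ be the supremum of the counts of true tests in the second. Then $\semS\varphi\not\preccurlyeq\semB\psi$ if and only if there is $m$ such that, for all $n$, some witness has $\lowf(z)\leq m$ and $\upf(z)>n$.

Over infinite words, these witnesses form an $\omega$-regular set for fixed $m,n$. So we can restrict to ultimately periodic witnesses $z_1z_2^\omega$, written $z_1\dol z_2$. In both cases witnesses are now finite words, and we have to decide whether $\upf\preccurlyeq\lowf$ on them. They are accepted by a tableau automaton whose states have polynomial size and whose transitions can be checked in polynomial time. In the infinite case, this automaton stores the first letter of $z_2$, and checks that every Until true somewhere in $z_2$ has its right argument true somewhere in $z_2$. Let $Q$ be its set of states and $\Delta$ its set of transitions.

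The contribution of one test to $\upf$ or $\lowf$ depends only on $\dol$ and on three bits per position: the values of the test and of its arguments. These two contributions are fixed functions, definable in cost monadic logic. Hence one fixed stabilization semigroup $T$ recognizes both. Let $P=Q^2\cup\{0\}$, where $(p,q)(q,r)=(p,r)$ and all other products are $0$, with the trivial order and $e^\sharp=e$. Let $k$ be the total number of tests, and $S=P\times T^k$. With the natural map $h:\Delta\to S$, the semigroup $S$ recognizes $\upf$, as well as the function equal to $\lowf$ on accepting paths and to $\infty$ on other words of $\Delta^+$. Membership in the two corresponding sets $I,J$ is checked coordinatewise. By Fact~\ref{fact:expr}(2), it remains to decide in polynomial space whether a given $x\in S$ is generated from $h(\Delta)$ by product and $\sharp$.

Define the weight of $(\pi,x_1,\dots,x_k)$ as $\sum_i|T^1x_iT^1|\leq k|T|$. A product weighs no more than its factors. If $e^\sharp\neq e$, then $e^\sharp$ weighs strictly less than $e$. Indeed $e^\sharp=ee^\sharp e$, and in a finite semigroup, two idempotents $e$ and $e'=ee'e$ that generate the same two-sided ideal are equal. So, after deleting the operators $\sharp$ that do not change their argument, a well-formed expression has at most $k|T|$ nested $\sharp$.

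Let $G_{-1}=\emptyset$, and let $G_d$ be the subsemigroup generated by $h(\Delta)$ and the elements $e^\sharp$ with $e\in G_{d-1}$ idempotent. We must decide membership in $G_{k|T|}$. Every element of $G_d$ is a product of at most $|S|$ generators. The predicate ``$x$ is a product of at most $2^j$ generators of $G_d$'' is evaluated recursively. For $j>0$, call the predicate for $j-1$ on $x$, and on both factors of each factorization $x=yz$. For $j=0$, enumerate $\Delta$ and the idempotents $e$ with $e^\sharp=x$, and test whether $e\in G_{d-1}$. The recursion has depth $O((k+1)\log|S|)$, and each call uses polynomial space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Coherence is the case $\psi=\varphi$ of Lemma~\ref{lem:pspace}, boundedness is the case $\psi=\top$, and domination is the general case. For hardness, we use that satisfiability and validity of a test-free formula $\chi$ are PSPACE-hard \cite{SC85}. Such a formula is coherent, and it is bounded if and only if it is valid. Finally, let $\varphi=\chi\wedge\neg(\top\UN\top)$. Its test always has count $0$. So $\semS\varphi$ is constantly $\infty$, while $\semB\varphi$ is $0$ on the models of $\chi$ and $\infty$ elsewhere. Thus $\varphi$ is coherent if and only if $\chi$ is unsatisfiable.
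\end{proof}

\section{Expressive power of coherent formulae}\label{sec:expr}

\subsection{From coherent formulae to aperiodic stabilization semigroups}

We label a whole family of words at once. A \emph{pattern} is built from letters by concatenation and powers $T^x$, where the exponent depends on three parameters $s,r,t$. An exponent is either \emph{small}, of the form $s-c$ or $r-c$, or \emph{large}, of the form $t-cr-c'$, with constants $c,c'\in\N$. We only use values of the parameters for which all exponents are positive. A \emph{shape} is a pattern in the case of finite words, and an expression $T_1T_2^\omega$ with patterns $T_1,T_2$ in the case of infinite words.

\begin{lem}\label{lem:shape}
Let $\varphi$ be a formula, and let $W$ be a shape whose exponents are all $s$ or $t$, denoting words $W(s,t)$. There are a truth value $b$, a constant $c\geq1$ and a function $K:\N^2\to\N$ with the following property. For all $s,r\geq c$ and $t\geq cr$, the word $W(s,t)$ has a $K(s,r)$-sound and $(r-1)$-complete labelling that gives $\varphi$ the value $b$ at position $0$.
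\end{lem}
\begin{proof}
In the finite case, append a symbol for the last position. We go through the subformulae from the bottom up. For each one, we rewrite the shape without changing the underlying word, and add to each of its letters a bit giving the value of the subformula. Atoms and Boolean operators are treated letter by letter.

\emph{Operators $X$ and $U$.} Their values are computed by passing one bit from right to left: the value of $\varphi_1$ for $X\varphi_1$, and the value of the formula itself for $\varphi_1U\varphi_2$. Each letter acts on this bit as the identity or as a constant. So each pattern $T$ acts by such a map $\delta_T$, which is idempotent and independent of the parameters. The labelled version $T[y]$ of $T$ for an incoming bit $y$ is obvious for a letter, and we put
$$(TT')[y]=T[\delta_{T'}(y)]\;T'[y],\qquad (T^x)[y]=\big(T[\delta_T(y)]\big)^{x-1}\,T[y].$$
A finite shape $T$ becomes $T[0]$. A shape $T_1T_2^\omega$ becomes $T_1[y](T_2[y])^\omega$ with $y=\delta_{T_2}(0)$. This is also correct when $\delta_{T_2}$ is the identity, because the Until is then never fulfilled in the periodic part.

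\emph{Tests.} For $\varphi_1\UN\varphi_2$, call a letter a \emph{stop} if it satisfies $\varphi_2$, and a \emph{mistake} if it satisfies neither argument. A power $T^x$ is \emph{critical} if $x$ is large and $T$ contains a mistake but no stop. Let $T^\bullet$ be $T$ with all its letters marked. The map $T\mapsto\widehat T$ leaves letters unmarked, commutes with concatenation and with non-critical powers, and sends a critical power $T^x$ to
$$(T^\bullet)^{x-r}\,(\widehat T)^{r}.$$
Apply it to the patterns of the shape. Give the test the value of ``unmarked $U$ stop'', computed as above, and erase the marks.

Suppose the test is false at $i$. Either no stop follows, or a marked letter occurs between $i$ and the next stop. This letter is followed, inside a stop-free power, by $r$ copies of a pattern containing a mistake. In both cases the count is at least $r$.

Suppose the test is true at $i$. The factor from $i$ up to the next stop (excluded) is then \emph{clean}: it has no stop and no mark. The number of mistakes in a clean factor of $\widehat T$ has a bound $\kappa_T$ that depends only on $s$ and $r$. Indeed, we can take $1$ for a letter, $\kappa_T+\kappa_{T'}$ for $TT'$, $x\kappa_T$ for a small power $T^x$, and $r\kappa_T$ for a critical power. For any other large power we can take $2\kappa_T$, since $T$ contains a stop or has no mistake. In a shape $T_1T_2^\omega$, a clean factor followed by a stop meets at most two copies of $T_2$. So the count is bounded in terms of $s$ and $r$.

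At the end, the first letter of the shape does not depend on the parameters, and it gives $b$. We choose $c$ so that all the exponents introduced are positive.
\end{proof}

\begin{prop}\label{prop:toap}
The cost function defined by a coherent formula is aperiodic.
\end{prop}
\begin{proof}
Let $\varphi$ define $f$, which is regular by Proposition~\ref{prop:reg}. Take $W,b,c,K$ as in Lemma~\ref{lem:shape}, and fix $s\geq c$. If $b$ is true, then $\semB\varphi(W(s,t))\leq K(s,c)$ for all large $t$. If $b$ is false, then for each $r\geq c$ we have $\semS\varphi(W(s,t))\geq r$ for all large $t$. By coherence,
\begin{equation}\label{eq:indep}
\text{whether }\limsup_{t\to\infty} f(W(s,t))\text{ is finite does not depend on }s\geq c.
\end{equation}

Let $(S,h,I)$ be the syntactic triple of $f$, or of $f_\dol$ in the case of infinite words. Let $x\in S$ be the value of an expression $E$, and let $D[z]$ be well-formed for all values of $z$. Replacing $\sharp$ by $t$ in $D[E^s]$ gives a pattern. For infinite words, either this pattern has the form $T_1\dol T_2$ for a shape $T_1T_2^\omega$ over $\A$, or $f_\dol$ is infinite on it for all $s,t\geq2$. In all cases, \eqref{eq:indep} and Fact~\ref{fact:expr}(1) show that, for large $s$, whether $D[x^s]$ has its value in $I$ does not depend on $s$.

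Let $e$ be the idempotent power of $x$. Taking $s$ large with $x^s=e$, we see that no $D$ separates $e$ from $ex$. Hence $e=ex$ by Fact~\ref{fact:synt}, and $S$ is aperiodic.
\end{proof}

\subsection{From aperiodic stabilization semigroups to coherent formulae}

For a finite set $Z$, a \emph{$Z$-valued formula} $\theta$ is a family $(\theta_z)_{z\in Z}$ of formulae, exactly one of which is true at each position of every labelling. We write $\theta(i)=z$ if $\theta_z$ is true at $i$. Since we have negation, we can define such formulae by cases, apply maps to their values, and read their value at the next position, or at the first position where a given formula holds. A default value is used when that position does not exist. None of these operations adds a test.

We say that $x\in S^1$ \emph{evaluates} $w\in S^*$ in a labelling, with parameters $(H,\alpha)$, if for all $n$:
\begin{itemize}
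\item if the labelling is $n$-sound, then $w$ has an $\alpha(n)$-under-computation of height at most $H$ and value $x$;
\item if the labelling is $\alpha(n)$-complete, then $w$ has an $n$-over-computation of height at most $H$ and value $x$.
\end{itemize}
The next proof is an induction on the semigroup and on the alphabet, in the style of \cite{Wil99,DG08,Kup14}.

\begin{lem}\label{lem:eval}
Let $S$ be an aperiodic stabilization semigroup and $B\subseteq S$. There are parameters $(H,\alpha)$ such that, for every $(B\cup\{1\})$-valued formula $\lambda$ and every formula $\sigma$, one can build an $S^1$-valued formula $\theta$ with the following property. In any labelling, suppose that $j\geq i$ is the first position from $i$ where $\sigma$ is true, and let $w\in B^*$ be $\lambda(i)\dots\lambda(j-1)$ with the letters $1$ erased. Then $\theta(i)$ evaluates $w$.
\end{lem}
\begin{proof}
We use induction on $(|S|,|B|)$, ordered lexicographically.

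\smallskip\noindent\textbf{First case:} $S'=bS^1$ is different from $S$ for some $b\in B$.

The subsemigroup $S'$ is closed under $\sharp$, since $e^\sharp=ee^\sharp$. We give it the order of $S$. Write $w=w_0\,bw_1\cdots bw_k$, where $b$ does not occur in $w_0,\dots,w_k$. Let $\lambda'$ be $\lambda$ with the value $b$ replaced by $1$. The induction hypothesis for $(S,B\setminus\{b\})$, applied to $\lambda'$ and $\sigma\vee\lambda_b$, gives a formula $\theta'$. Put
$$\mu(l)=b\cdot\theta'(l+1)\ \text{ if }\lambda(l)=b,\qquad\mu(l)=1\ \text{ otherwise}.$$
Then $\theta'(i)$ evaluates $w_0$, and the successive values $y_1,\dots,y_k\in S'$ of $\mu$ on $[i,j)$ evaluate $bw_1,\dots,bw_k$. The induction hypothesis for $(S',S')$, applied to $\mu$ and $\sigma$, gives $\theta''$ such that $\theta''(i)$ evaluates $y_1\dots y_k$. By substitution, $\theta(i)=\theta'(i)\cdot\theta''(i)$ evaluates $w$. If the parameters of $\theta'$ and $\theta''$ are $(H',\alpha')$ and $(H'',\alpha'')$, those of $\theta$ are $(H'+H''+2,\max(\alpha',\alpha''))$.

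\smallskip\noindent\textbf{Second case:} $bS^1=S$ for all $b\in B$.

Suppose that $B$ contains $a\neq b$. Then $b\in aS$ and $a\in bS$, so $b\in bS$ and $bS=S$. Left multiplication by $b$ is thus a permutation of $S$, and it is the identity by aperiodicity. Hence either $|B|\leq1$, or all elements of $B$ are left identities of $S$.

Let $\pi(w)\in S^1$ be the product of $w$. It is determined by $\min(|w|,|S|)$ in the first situation, and by the last letter of $w$ in the second. So it is computed from $\lambda$ and $\sigma$ without new tests. We claim:
\begin{quote}
$(*)$ A computation over $w\in B^+$ without stabilization nodes has value $\pi(w)$. If it has such a node, then $\pi(w)$ is idempotent and the value is $\pi(w)^\sharp$.
\end{quote}
This follows by induction on the tree from the following identities. If $B=\{b\}$, the only idempotent power of $b$ is $e=b^{|S|}$, and $be=eb=e$ gives $be^\sharp=e^\sharp b=e^\sharp$. If $a,b$ are left identities, then $ab^\sharp=b^\sharp$, and $b^\sharp=(ab)^\sharp=a(ba)^\sharp b=a^\sharp b$, so that also $a^\sharp b^\sharp=a^\sharp bb^\sharp=b^\sharp$.

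The test $\tau=\lambda_1\UN\sigma$ has count $|w|$ at $i$. We put $\theta(i)=\pi(w)^\sharp$ if $\tau$ is false at $i$ and $\pi(w)$ is an idempotent of $S$, and $\theta(i)=\pi(w)$ otherwise. Let $H=3|S|$ and $\alpha(n)=\max(n,2)^H$. The case of the empty word is clear. For $w\in B^+$, take an $n$-computation of height at most $H$ (Fact~\ref{fact:exist}), and let $v$ be its value. If $\pi(w)$ is not idempotent, then $v=\theta(i)$ by $(*)$. Otherwise $\pi(w)^\sharp\leq v\leq\pi(w)$, and we argue as follows.
\begin{itemize}
\item Let the labelling be $n$-sound. If $\tau$ is true, then $|w|\leq n$, so there is no stabilization node and $\theta(i)=v$. If $\tau$ is false, then $\theta(i)\leq v$. We lower the root label to $\theta(i)$.
\item Let the labelling be $\alpha(n)$-complete. If $\tau$ is false, then $|w|>\alpha(n)$, so there is a stabilization node and $\theta(i)=v$. If $\tau$ is true, then $\theta(i)\geq v$. We raise the root label to $\theta(i)$.\qedhere
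\end{itemize}
\end{proof}

\begin{prop}\label{prop:fin}
Every aperiodic cost function on finite words is defined by a coherent formula.
\end{prop}
\begin{proof}
Let $(S,h,I)$ recognize $f$, with $S$ aperiodic. Apply Lemma~\ref{lem:eval} with $B=S$, $\sigma=\Omega$, and $\lambda$ equal to $h(a)$ on the letter $a$ and to $1$ at the last position. Let $\varphi=\bigvee_{x\in S\setminus I}\theta_x$, with the extra disjunct $\Omega$ if $f$ is finite on the empty word. The first clause in the definition of recognition gives $f\preccurlyeq\semB\varphi$, and the second gives $\semS\varphi\preccurlyeq f$. As $\semB\varphi\leq\semS\varphi$, the three functions are equivalent.
\end{proof}

\subsection{Case of infinite words}

Let $x\in S^1$ and let $e\in S$ be idempotent. We define ``$(x,e)$ evaluates $w\in S^\omega$'' by the same two clauses as before. In place of one tree, each clause now asks for a factorization $w=v_0v_1v_2\dots$, with a tree of value $x$ over $v_0$ and a tree of value $e$ over each $v_l$, $l\geq1$. The factorization may depend on $n$ and on the clause.

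\begin{lem}\label{lem:evalinf}
Let $S,B,\lambda$ be as in Lemma~\ref{lem:eval}. One can build a formula $\Theta$, whose values are pairs $(x,e)$, with the following property. In any labelling of an infinite word, if the word $w$ obtained by erasing the letters $1$ from $\lambda(i)\lambda(i+1)\dots$ is infinite, then $\Theta(i)$ evaluates $w$, with parameters depending only on $S$ and $B$.
\end{lem}
\begin{proof}
We follow the same induction, with the same notations. In the first case, a formula can tell whether $b$ occurs infinitely often in $w$.
\begin{itemize}
\item If it does, define $\theta'$ and $\mu$ as before, with $\sigma=\bot$. The induction hypothesis for $(S',S')$ and $\mu$ gives a pair $(x,e)$ at $i$. We put $\Theta(i)=(\theta'(i)x,e)$.
\item If it does not, let $\theta$ be given by Lemma~\ref{lem:eval} for $\lambda$ and $\sigma=\neg F\lambda_b$, and let $j\geq i$ be the first position satisfying $\sigma$. The induction hypothesis for $(S,B\setminus\{b\})$ and $\lambda'$ gives a pair $(x,e)$ at $j$. We put $\Theta(i)=(\theta(i)x,e)$.
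\end{itemize}
Both definitions are correct by substitution.

In the second case, let $b$ be the first element of $B$, in a fixed order, that occurs infinitely often in $w$. We put $\Theta(i)=(1,e)$ with $e=(b^{|S|})^\sharp$. For any $n$, cut $w$ into factors that end with $b$ and are longer than $\max(n,2)^{3|S|}$. By Fact~\ref{fact:exist} and $(*)$, each of them has an $n$-computation of height at most $3|S|$ and value $e$.
\end{proof}

\begin{prop}\label{prop:inf}
Every aperiodic cost function on infinite words is defined by a coherent formula.
\end{prop}
\begin{proof}
Choose a representative $f$ computed by a $B$-automaton, so that the sets $\{f\leq n\}$ and $\{f>n\}$ are $\omega$-regular. Let $(S,h,I)$ recognize $f_\dol$, with $S$ aperiodic, and put $d=h(\dol)$. Apply Lemma~\ref{lem:evalinf} in the stabilization subsemigroup generated by $h(\A)$, with $\lambda$ given by $h$. Let $H$ be the resulting height, and let $\varphi$ say that $\Theta$ is a pair $(x,e)$ with $xde\notin I$.

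Fix a value $(x,e)$ of $\Theta$, and take expressions $E_0,E$ over $\A$ of values $x,e$, where $E_0$ is empty if $x=1$. For each $t$, the expressions $E_0\dol E$, $E_0E\dol E$ and $E_0E^\sharp\dol E^\sharp$ represent the same infinite word. By Fact~\ref{fact:expr}(1),
\begin{equation}\label{eq:three}
xde\in I\iff xede\in I\iff xe^\sharp de^\sharp\in I.
\end{equation}

Suppose $xde\notin I$. Let $L$ and $M$ be the sets of words of $\A^*$ whose image has an $n$-under-computation of height at most $H$, of value $x$ and $e$ respectively. They are regular, by induction on $H$. For $u\in LM^+$ and $v\in M^+$, the word $h(u\dol v)$ has an $n$-under-computation of height at most $H+4$ and value $xe^\sharp de^\sharp$. By \eqref{eq:three}, $f(uv^\omega)\leq\beta(n)$ for a correction function $\beta$ independent of $u,v$. Now an $\omega$-regular set that meets $LM^\omega$ contains such a word $uv^\omega$: in an accepting run of a B\"uchi automaton, repeat a part that lies between two cut points with the same state and visits a final state. Applying this to $\{f>\beta(n)\}$, we get $f\leq\beta(n)$ on the whole of $LM^\omega$. With Lemma~\ref{lem:evalinf}, this gives $f\preccurlyeq\semB\varphi$.

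Suppose $xde\in I$, and define $L,M$ with $\beta(n)$-over-computations instead. Then $h(u\dol v)$ has a $\beta(n)$-over-computation of height at most $H+4$ and value $xede\in I$. So $f(uv^\omega)>n$, for a suitable $\beta$. The same argument, applied to $\{f\leq n\}$, shows that $f>n$ on $LM^\omega$. With Lemma~\ref{lem:evalinf}, this gives $\semS\varphi\preccurlyeq f$.
\end{proof}

All these constructions are effective, so Propositions~\ref{prop:toap}, \ref{prop:fin} and~\ref{prop:inf} prove Theorem~\ref{thm:main}.

\section{Expressive power of negation-free logics}\label{sec:pos}

From now on all words are finite, and we identify a position with the suffix starting there.

\subsection{Automata as connectives}

Following Wolper's idea \cite{Wol83}, we use automata as temporal operators. For $m\geq1$, the logic $\TL_m$ is given by
$$\varphi:=\top~|~\bot~|~a~|~\Omega~|~\varphi\wedge\varphi~|~\varphi\vee\varphi~|~X\varphi~|~\langle\aut\rangle\varphi.$$
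Here $\aut$ is a $B$-automaton with at most $m$ states and any number of counters. Its transitions carry formulae of $\TL_m$, called \emph{guards}, in place of letters. We have $(u,n)\models\langle\aut\rangle\chi$ if $u=a_1\dots a_jv$ for some $j\geq0$, with $(v,n)\models\chi$, and $\aut$ has an accepting path of length $j$ and cost at most $n$ whose $i$-th guard holds in $(a_i\dots a_jv,n)$ for each $i$. Truth is monotone in $n$, and $\sem\varphi(u)$ is the least $n$ such that $(u,n)\models\varphi$. This semantics can be written in cost monadic logic, so $\sem\varphi$ is regular.

The logic $\ltlq$ is contained in $\TL_1$. For $\varphi_1U\varphi_2$, take one state with a loop guarded by $\varphi_1$. For $\varphi_1\UN\varphi_2$, add an incrementing loop guarded by $\top$.

\begin{rem}
Let $g$ be a regular function over the alphabet $\pow(\{1,\dots,k\})$ that does not increase when letters are enlarged. It yields a \emph{monotone regular connective}: $g(\varphi_1,\dots,\varphi_k)$ holds in $(u,n)$ if $g$ is at most $n$ on the word of truth values of the $\varphi_i$ along $u$. Up to $\approx$, this is $\langle\aut\rangle\Omega$, where $\aut$ is a $B$-automaton for $g$ with each letter $\sigma$ replaced by the guard $\bigwedge_{i\in\sigma}\varphi_i$. So every extension of $\ltlq$ by finitely many such connectives is contained in some $\TL_m$.
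\end{rem}

We also need a logic for languages over an alphabet $\pow(C)$. The logic $\PL_m$ has the same grammar, but its automata have no counters, and in place of letters it has atoms $c\in C$, meaning that the current letter contains $c$. It only defines \emph{monotone} languages, that is, languages closed under enlarging letters. A one-state automaton amounts to an Until, and Release is expressible with Until and $\Omega$. So $\PL_1$ is positive LTL, which has the same expressive power as $\FOp$ \cite{KM24}. Kuperberg's theorem therefore reads as follows.

\begin{fact}[{\cite[Theorem 6.1]{Kup23}}]\label{fact:undec}
Given $C$ and a regular language over $\pow(C)$, it is undecidable whether this language is definable in $\PL_1$.
\end{fact}

\subsection{From monotone languages to cost functions}

Let $\A=C\cup\{\cut\}$. A word $u\in\A^*$ is written uniquely as $u_0\cut u_1\cdots\cut u_\ell$ with $u_i\in C^*$. Let $\thr_n(u)=\sigma_1\dots\sigma_\ell$, where $\sigma_i=\{c\in C:|u_i|_c\leq n\}$. For a monotone language $L$ over $\pow(C)$, define
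$$f_L(u)=\inf\{n\geq\ell:\thr_n(u)\in L\}.$$

\begin{lem}\label{lem:enc}
Let $L$ be monotone and star-free. One can compute a distance automaton and a coherent formula for the cost function $f_L$, which is therefore aperiodic. If $L$ is definable in $\PL_1$, then $f_L$ is definable in $\ltlq$.
\end{lem}
\begin{proof}
The distance automaton guesses a word $\sigma_1\dots\sigma_\ell\in L$. It increments its counter on each $\cut$, and on each letter of $u_i$ that belongs to $\sigma_i$. Its value lies between $f_L$ and $f_L+|C|f_L^2$.

Let $\psi$ be an LTL formula for $L$, with atoms in $C\cup\{\Omega\}$ and possibly with negations. Put $\gamma=\bigvee_{c\in C}c$ and $\eta=\cut\vee\Omega$. Define a translation that fixes $\Omega$ and commutes with Boolean operators, by
$$c^\star=\cut\wedge X(\neg c\,\UN\eta),\qquad (X\psi_1)^\star=\cut\wedge X(\gamma\,U(\eta\wedge\psi_1^\star)),$$
$$(\psi_1U\psi_2)^\star=(\gamma\vee\psi_1^\star)\,U(\eta\wedge\psi_2^\star).$$
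Let $\varphi=(\gamma\,U(\eta\wedge\psi^\star))\wedge(\gamma\,\UN\Omega)$. In a labelling of $u$, the values of the formulae $c^\star$ at the letters $\cut$ form a word $w$ of length $\ell$ over $\pow(C)$. The first conjunct of $\varphi$ holds if and only if $w\in L$, and the second is a test of count $\ell$. Letter by letter, $w$ is included in $\thr_n(u)$ if the labelling is $n$-sound, and contains $\thr_n(u)$ if it is $n$-complete. As $L$ is monotone, $f_L\leq\semB\varphi\leq\semS\varphi\leq f_L$. So $\varphi$ is coherent, and $f_L$ is aperiodic by Proposition~\ref{prop:toap}. If $\psi$ has no negation, then $\varphi$ negates only letters, so it can be written in $\ltlq$.
\end{proof}

\subsection{From cost functions back to monotone languages}

\begin{lem}\label{lem:shrink}
Let $g$ be regular. There is $s_0\geq1$ such that, for each positive multiple $s$ of $s_0$, some $\alpha$ satisfies $g(yc^sz)\leq\alpha(g(yc^tz))$ for all words $y,z$, all letters $c$ and all positive multiples $t$ of $s$.
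\end{lem}
\begin{proof}
The statement is invariant under $\approx$, so let $g$ be computed by a $B$-automaton. Choose $s_0$ such that the transition relation of each word $c^{s_0}$ is idempotent. Then $c^s$ and $c^t$ connect the same pairs of states. A run of cost $n$ on $yc^tz$ thus gives a run of cost at most $2n+s$ on $yc^sz$.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $L$ be monotone. If the cost function $f_L$ is definable in $\TL_m$, then $L$ is definable in $\PL_m$.
\end{thm}
\begin{proof}
The \emph{rank} of a formula of $\PL_m$ is its nesting depth of operators $X$ and $\langle\aut\rangle$. Parallel transitions can be merged by a disjunction, so there are finitely many formulae of rank at most $k$, up to equivalence. Let $\chi^w_k$ be the conjunction of those that are true on $w$, and write $w\leq_kw'$ if $w'\models\chi^w_k$. If $w\leq_{k+1}w'$, then both words are empty, or $w=\sigma v$ and $w'=\sigma'v'$ with $\sigma\subseteq\sigma'$ and $v\leq_kv'$. It suffices to prove that $L$ is upward closed for some $\leq_k$, since $L$ is then defined by the finite disjunction $\bigvee_{w\in L}\chi^w_k$.

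Let $\sem\varphi\approx f_L$ with $\varphi\in\TL_m$. We count guards among the subformulae. For each subformula $\langle\aut\rangle\chi$ and all states $p,q$ of $\aut$, we define two functions on $\A^*\dol\A^*$.
\begin{itemize}
\item $g_{p,q}(y\dol z)$ is the least $n$ such that some path from $p$ to $q$, of length $|y|$ and cost at most $n$, has its guards true with bound $n$ on the successive suffixes of $yz$.
\item $g_{p,*}(y\dol z)$ is defined in the same way, with a path of length at most $|y|$ from $p$ to a final state, at the end of which $\chi$ holds with bound $n$.
\end{itemize}
They are definable in cost monadic logic. Choose one $s$ for which Lemma~\ref{lem:shrink} applies to all of them, and to $\sem\psi$ for every subformula $\psi$ of $\varphi$.

Let $C=\{c_1,\dots,c_r\}$, and let $t$ range over the positive multiples of $s$. Define a morphism $e_t:\pow(C)^*\to\A^*$ by
$$e_t(\sigma)=\cut\, c_1^{n_1}\cdots c_r^{n_r},\qquad n_i=s\text{ if }c_i\in\sigma,\quad n_i=t\text{ otherwise}.$$
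By monotonicity, $f_L(e_t(w))\leq\max(s,|w|)$ if $w\in L$, and $f_L(e_t(w))\geq t$ if $w\notin L$. So $w\in L$ if and only if $\sem\varphi(e_t(w))$ is bounded in $t$. The theorem therefore follows from the next claim.

\smallskip\noindent\textbf{Claim.} \emph{For each subformula $\psi$ of $\varphi$ there is $k$ such that, whenever $w\leq_kw'$, we have $\sem\psi(y\,e_t(w'))\preccurlyeq\sem\psi(y\,e_t(w))$ as functions of $y\in\A^*$ and $t$.}
\smallskip

The correction function may depend on $w$ and $w'$. We use induction on $\psi$. For atoms take $k=1$, since all non-empty encodings start with $\cut$. The cases of $\wedge$ and $\vee$ are immediate.

Let $\psi=X\chi$, with $k$ suitable for $\chi$, and let $w\leq_{k+1}w'$. For non-empty $y$, the induction hypothesis applies directly. For empty $y$, we may assume $w=\sigma v$ and $w'=\sigma'v'$, with $\sigma\subseteq\sigma'$ and $v\leq_kv'$. Then
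$$\sem\psi(e_t(\sigma')e_t(v'))\preccurlyeq\sem\psi(e_t(\sigma)e_t(v'))\preccurlyeq\sem\psi(e_t(\sigma)e_t(v)).$$
The first step uses Lemma~\ref{lem:shrink} at most $r$ times. The second is the induction hypothesis, as $e_t(\sigma)$ is not empty.

Let $\psi=\langle\aut\rangle\chi$, with $k$ suitable for $\chi$ and for all the guards. Let $p$ be a state, and let $q$ be a state or $*$. Keeping the same path, the induction hypothesis gives
\begin{equation}\label{eq:keep}
v\leq_kv'\ \Longrightarrow\ g_{p,q}(y\,\dol\,e_t(v'))\preccurlyeq g_{p,q}(y\,\dol\,e_t(v)).
\end{equation}
Combining this with Lemma~\ref{lem:shrink}, we obtain
\begin{equation}\label{eq:block}
\sigma v\leq_{k+1}\sigma'v'\ \Longrightarrow\ g_{p,q}(e_t(\sigma')\,\dol\,e_t(v'))\preccurlyeq g_{p,q}(e_t(\sigma)\,\dol\,e_t(v)).
\end{equation}

Fix $w\leq_{k+2}w'$, and a correction function $\alpha$ valid for the finitely many instances of \eqref{eq:keep} and \eqref{eq:block} that involve a suffix of $w$ and a suffix of $w'$. Write $w=\sigma_1\dots\sigma_\ell$ and $w_i=\sigma_i\dots\sigma_\ell$. Take a path witnessing $(y\,e_t(w),n)\models\psi$. If its length is at most $|y|$, we conclude by \eqref{eq:keep} with $q=*$.

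Otherwise its last transition lies in some block $e_t(\sigma_j)$. For $i\leq j$, let $q_i$ be its state at the beginning of the $i$-th block. Let $\mathcal N$ be the automaton without counters that has the states of $\aut$, initial state $q_1$, final state $q_j$, and for each $i<j$ a transition from $q_i$ to $q_{i+1}$ with guard $\chi^{w_i}_{k+1}$. The formula $\langle\mathcal N\rangle\chi^{w_j}_{k+1}$ is in $\PL_m$, has rank at most $k+2$, and holds on $w$. Hence it holds on $w'$.

We turn the resulting path of $\mathcal N$ on $w'$ into a path of $\aut$ on $y\,e_t(w')$. By \eqref{eq:keep}, we can read $y$ from an initial state to $q_1$. By \eqref{eq:block}, each transition from $q_i$ to $q_{i+1}$ taken on $w'$ yields a path between these states across the corresponding block of $e_t(w')$. The remaining suffix of $w'$ satisfies $\chi^{w_j}_{k+1}$, so \eqref{eq:block} with $q=*$ lets us finish from $q_j$. There are at most $|w'|+1$ pieces, each valid with bound $\alpha(n)$. So $\psi$ holds on $y\,e_t(w')$ with bound $(|w'|+1)\alpha(n)$, which proves the claim.
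\end{proof}

\subsection{Connectives of bounded size do not suffice}

Let $p$ be an odd prime and $C=\Z/p\Z$. We number letters from the right, and read integers modulo $p$ when they denote elements of $C$. Define
$$K_p=\{\sigma_\ell\dots\sigma_1:\ \text{some }\sigma_i\text{ equals }C,\ \text{ or }\ p\text{ divides }\ell\text{ and }i\in\sigma_i\text{ for all }i\}.$$
Up to renaming, $K_3$ is the language that separates $\FOp$ from monotone first-order logic in \cite{Kup23}.

\begin{lem}\label{lem:Kstarfree}
The language $K_p$ is monotone and star-free.
\end{lem}
\begin{proof}
It is clearly monotone and regular. We check that $xy^pz\in K_p$ if and only if $xy^{p+1}z\in K_p$, which gives aperiodicity. This is clear if $xyz$ contains the letter $C$, or if $p$ divides $|y|$. Otherwise, in both words, the first letter of $y$ occurs at indices of all residues modulo $p$. As this letter is not $C$, neither word is in $K_p$.
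\end{proof}

\begin{prop}\label{prop:Kp}
If $p>m$, then $K_p$ is not definable in $\PL_m$.
\end{prop}
\begin{proof}
Let $u_\ell$ and $v_\ell$ be the words of length $\ell$ whose letters of index $i$ are $\{i\}$ and $C\setminus\{i+1\}$ respectively. Call an integer $d$ \emph{admissible} if $d\not\equiv-1\pmod p$. In that case, the letter of index $i$ in the first family is included in the letter of index $i+d$ in the second. We prove the following by induction on $\psi\in\PL_m$.
\begin{quote}
There is $R\geq1$ prime to $p$ such that, for every admissible $d\in R\Z$ and all sufficiently large $\ell$, if $u_\ell\models\psi$ then $v_{\ell+d}\models\psi$.
\end{quote}
This is enough. Indeed, take $d\in R\Z$ with $d\equiv1\pmod p$, and take a large multiple $\ell$ of $p$. Then $u_\ell\in K_p$ and $v_{\ell+d}\notin K_p$.

The number $R$ can be replaced by any multiple prime to $p$, so atoms, $\wedge$, $\vee$ and $X$ are immediate. Let $\psi=\langle\aut\rangle\chi$, and let $R$ be suitable for $\chi$ and for all the guards. We show that $R'=m!\,R$ is suitable for $\psi$. It is prime to $p$ because $m<p$.

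Fix an admissible $d\in R'\Z$, and put $D=|d|+pmR'$. Call \emph{offset} an admissible element of $R\Z\cap[-D,D]$. By induction there is $i_0>D$ such that, for every offset $\delta$ and every $i\geq i_0$, each guard true on $u_i$ is true on $v_{i+\delta}$, and likewise for $\chi$. For $\delta=0$ this holds for all $i\geq0$, by monotonicity.

Take a path witnessing $u_\ell\models\psi$, and let $q_i$ be its state when the suffix $u_i$ remains. If it stops at an index $i\geq i_0$, the same path witnesses $v_{\ell+d}\models\psi$. Otherwise we replay it on $v_{\ell+d}$, starting with offset $d$, and we bring the offset to $0$ before the index drops below $i_0$. The rest of the path can then be replayed unchanged.

To change the offset we use \emph{loops}, that is, pairs $i>i'\geq i_0$ with $q_i=q_{i'}$. Skipping a loop increases the offset by its length $i-i'$, and traversing it twice decreases the offset by the same amount. The replay is valid as long as all the values taken are offsets.

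Since $\aut$ has at most $m$ states, every interval of length $mM$ within $[i_0,\ell]$ contains a loop of length $jM$ for some $1\leq j\leq m$. Apply this to $mp$ disjoint intervals with $M=R'$, and then to $mD$ later disjoint intervals with $M=pR$. For $\ell$ large enough, we find $1\leq j,j'\leq m$ such that the path has $p$ disjoint loops of length $jR'$, followed by $D$ disjoint loops of length $j'pR$.

As $jR'$ is invertible modulo $p$, the steps $\pm jR'$ arrange $\Z/p\Z$ in a cycle. Removing the residue $-1$ leaves a path that contains the residues of $d$ and of $0$. So fewer than $p$ loops of the first family lead, through offsets, to an offset $d'$ divisible by $p$. It is also divisible by $R'$, hence by $pR'$, hence by $j'pR$. At most $D$ loops of the second family now lead from $d'$ to $0$. The intermediate values are multiples of $pR$ in $[-D,D]$, so they are offsets.
\end{proof}

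\begin{proof}[Proof of Theorem~\ref{thm:nobasis}]
Take an odd prime $p>m$. By Lemmas~\ref{lem:enc} and~\ref{lem:Kstarfree}, the cost function $f_{K_p}$ is aperiodic and is computed by a distance automaton. By Theorem~\ref{thm:transfer} and Proposition~\ref{prop:Kp}, it is not definable in $\TL_m$.
\end{proof}

\begin{rem}
In particular $f_{K_3}$, over four letters, contradicts the characterization stated in \cite{Kup14}. The induction given there passes from a monoid to a local divisor, and assumes that every monoid carries the least order compatible with the axioms. But the formulae obtained for the local divisor have to be monotone for the order inherited from the original monoid, which can be larger. Lemma~\ref{lem:eval} avoids this difficulty, because it may test the exact value of a letter.
\end{rem}

\subsection{Undecidability of $\ltlq$-definability}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
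We reduce from the problem of Fact~\ref{fact:undec}. Given a regular language $L$, we first check that it is monotone and star-free. Both conditions are decidable, and both are necessary for definability in $\PL_1$. If they hold, Lemma~\ref{lem:enc} computes a distance automaton and a coherent formula for the aperiodic cost function $f_L$. By Lemma~\ref{lem:enc} and by Theorem~\ref{thm:transfer} with $m=1$, this cost function is definable in $\ltlq$ if and only if $L$ is definable in $\PL_1$.
\end{proof}

\begin{cor}
When a coherent formula has an equivalent in $\ltlq$, no computable function of the formula bounds the size of the smallest such equivalent.
\end{cor}
\begin{proof}
Otherwise we could decide definability, by enumerating the candidates and testing equivalence with Theorem~\ref{thm:pspace}.
\end{proof}

\section{Conclusion}

The aperiodic cost functions are exactly those defined by coherent formulae, over finite and over infinite words, and the decision problems for this logic are PSPACE-complete. Its negation-free fragment $\ltlq$ is strictly smaller and has an undecidable definability problem. It stays strictly smaller after adding any finite set of monotone regular connectives.

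We proved these negative results over finite words, and undecidability only for $\ltlq$ (the same proof applies to $\TL_1$). We do not know whether definability in $\TL_m$ is undecidable for each $m\geq2$. We also leave open the question, raised in \cite{Kup14}, of a notion of counter-free $B$-automaton that matches aperiodicity.

\begin{thebibliography}{CNP93}

\bibitem[CKL10]{CKL10}
T.~Colcombet, D.~Kuperberg and S.~Lombardy.
Regular temporal cost functions.
In \emph{ICALP 2010}, LNCS 6199, pages 563--574.

\bibitem[CNP93]{CNP93}
H.~Calbrix, M.~Nivat and A.~Podelski.
Ultimately periodic words of rational $\omega$-languages.
In \emph{MFPS 1993}, LNCS 802, pages 554--566.

\bibitem[Col09]{Col09}
T.~Colcombet.
The theory of stabilisation monoids and regular cost functions.
In \emph{ICALP 2009}, LNCS 5556, pages 139--150.

\bibitem[Col13]{Col13}
T.~Colcombet.
Regular cost functions, Part I: logic and algebra over words.
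\emph{Logical Methods in Computer Science}, 9(3:3), 2013.

\bibitem[DG08]{DG08}
V.~Diekert and P.~Gastin.
First-order definable languages.
In \emph{Logic and Automata: History and Perspectives}, pages 261--306. Amsterdam University Press, 2008.

\bibitem[KM24]{KM24}
D.~Kuperberg and Q.~Moreau.
Positive and monotone fragments of FO and LTL.
arXiv:2406.17693, 2024.

\bibitem[Kup14]{Kup14}
D.~Kuperberg.
Linear temporal logic for regular cost functions.
\emph{Logical Methods in Computer Science}, 10(1:4), 2014. Updated version of 2017, arXiv:1401.1448.

\bibitem[Kup23]{Kup23}
D.~Kuperberg.
Positive first-order logic on words and graphs.
\emph{Logical Methods in Computer Science}, 19(3:7), 2023. Conference version in \emph{LICS 2021}.

\bibitem[KV12]{KV12}
D.~Kuperberg and M.~Vanden Boom.
On the expressive power of cost logics over infinite words.
In \emph{ICALP 2012}, LNCS 7392, pages 287--298.

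\bibitem[SC85]{SC85}
A.~P.~Sistla and E.~M.~Clarke.
The complexity of propositional linear temporal logics.
\emph{Journal of the ACM}, 32(3):733--749, 1985.

\bibitem[Wil99]{Wil99}
T.~Wilke.
Classifying discrete temporal properties.
In \emph{STACS 1999}, LNCS 1563, pages 32--46.

\bibitem[Wol83]{Wol83}
P.~Wolper.
Temporal logic can be more expressive.
\emph{Information and Control}, 56(1--2):72--99, 1983.

\end{thebibliography}
\end{document}
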